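\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\con}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\diamond$\medskip}

\title{A short proof of the Lescop surgery formulae\\
for finite type invariants of rational homology $3$-spheres}
\author{Claude}
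\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Lescop established four formulae for alternating sums of values of $Z_n$, the
degree $n$ part of the Kontsevich-Kuperberg-Thurston invariant. One of them
rephrases the splitting theorem for Lagrangian-preserving surgeries. The three
others concern rational Dehn surgeries on boundary links, on algebraically split
links, and on algebraically split links with vanishing triple linking numbers.

We derive the four formulae from the splitting theorem, in their full generality,
with no clasper calculus and no presentation of the link. The main step is a
vanishing criterion for link invariants that comes from the pigeonhole principle.
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the behaviour of the Kontsevich-Kuperberg-Thurston
invariant $Z=(Z_n)_{n\geq 0}$ of rational homology spheres \cite{kt,book} under
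Dehn surgery.

T.~Ohtsuki defined finite type invariants of homology spheres by means of
alternating sums over the sublinks of algebraically split links \cite{oht}.
M.~Goussarov and K.~Habiro used handlebody replacements instead, and the two
theories were compared by Garoufalidis, Goussarov and Polyak \cite{ggp}; see also
\cite{hab}. The effect of handlebody replacements on $Z_n$ is given by the
splitting theorem of Kuperberg, Thurston and Lescop \cite{kt,split}. In
\cite{les}, Lescop rewrote this theorem graphically, and deduced from it the
alternating sum of $Z_n$ over the sublinks of a boundary link with at least $n$
components, of an algebraically split link with at least $3n$ components, and of
an algebraically split link with at least $2n$ components and vanishing triple
linking numbers. These four formulae are Theorems~\ref{thmlag}, \ref{thmboun},
\ref{thmas} and~\ref{thmmu} below. (The bounds $n$, $3n$ and $2n$ already appear
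in Rozansky's study of perturbative invariants \cite{roz}.)

The difficult formulae are the last two. Their proof in \cite[Sections 10 and
11]{les} follows the strategy of \cite{ggp}. The whole link is first obtained
from a trivial link by surgery on a $Y$-link in a normal form, which realizes all
the triple linking numbers without cancellation. This takes nested inductions and
a good deal of clasper calculus. The contributing sublinks of the $Y$-link are
then enumerated.

We shall replace all this by the following observation. Let $L$ have $r$
components, and consider an alternating sum over $d$ handlebody replacements in
its exterior, each of which links at most $w$ components. If $dw<2r$, then some
component is linked by at most one replacement. We expand this replacement, which
shortens the sum by one. The component now bounds a surface that avoids the
remaining handlebodies, and this surface lengthens the sum by two. We therefore
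reach sums that are long enough for the splitting theorem to apply. Nothing has
to be computed on the way, because the right-hand sides of the formulae are link
invariants to which the same reduction applies.

As in \cite{les}, the splitting theorem is the starting point. It is the only
property of $Z$ that we use, and no result of \cite{les} is assumed. Several ideas
are borrowed, however. The two opposite replacements that turn a meridian of a
knot $K$ into $\pm K$, and the resulting proof for boundary links, come from
\cite[Section 9]{les}. The principle that every component must be linked twice
comes from \cite{ggp}, and our Lemma~\ref{lemtube} is a homological substitute for
the leaf-cutting move of \cite{ggp,hab}. The use of IHX in Lemma~\ref{leminv} is
that of \cite[Proposition 11.1]{les}. Encoding Milnor invariants by trees and
gluing these trees is familiar from \cite{hm,aarhus}. Our contribution is the
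vanishing criterion, Proposition~\ref{propvan}, and the way it is applied.

The four formulae are stated in Sections~\ref{seclag} and~\ref{secstate}. They are
proved in Sections~\ref{secprooflag} to~\ref{secproofas}, and a question closes
the article.

\section{The invariant $Z$ and Lagrangian-preserving surgeries}
\label{seclag}

\noindent{\bf Conventions:} Manifolds are compact and oriented. A {\em
$\QQ$-sphere\/} is a rational homology $3$-sphere. Surfaces are cooriented so that
the normal followed by the tangent plane orients the ambient manifold, and
transverse intersections are cooriented by the sum of the normals.

\subsection{Jacobi diagrams}

A {\em Jacobi diagram\/} of degree $n$ is a trivalent graph $\Gamma$ with $2n$
vertices and no looped edge. Its automorphism group $\Aut(\Gamma)$ is viewed as a
group of permutations of the half-edges. An {\em orientation\/} of $\Gamma$ is a
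cyclic order of the half-edges at each vertex. The oriented diagrams of degree $n$
span a real vector space $\CA_n$, subject to the relations AS and IHX. A graph
with a looped edge counts as zero; this is consistent with both relations.

We also use graphs with decorated legs, modulo the same relations. They depend
linearly on each decoration, and their product is the disjoint union. Let
$\sY(a,b,c)$ be the tripod whose legs carry $a,b,c$ in this cyclic order. Let
$\sH(a,b;c,e)$ be obtained by joining the third legs of $\sY(a,b,\ast)$ and
$\sY(c,e,\ast)$. The relation AS says that $\sY$ is antisymmetric, and IHX reads
\begin{equation}\label{eqihx}
\sH(a,b;c,e)+\sH(a,c;e,b)+\sH(a,e;b,c)=0.
\end{equation}
Suppose that some legs of a graph $G$ carry curves of a $\QQ$-sphere. The {\em
contraction\/} $\langle\!\langle G\rangle\!\rangle$ is the sum of the graphs
obtained by joining these legs in pairs without creating a loop. Each term is
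weighted by the product of the linking numbers of the paired curves.

\subsection{The splitting theorem}

A {\em $\QQ$-handlebody\/} is a $3$-manifold $A$ with the rational homology of a
handlebody. Its {\em Lagrangian\/} is the kernel of $H_1(\partial A;\QQ)\to
H_1(A;\QQ)$. An {\em LP-surgery\/} $(A,A')$ in a $\QQ$-sphere replaces $A$ by a
$\QQ$-handlebody $A'$ with the same boundary and the same Lagrangian. The result
is a $\QQ$-sphere. Curves outside $A$ keep their linking numbers, since the part
of a rational $2$-chain inside $A$ can be traded for a chain in $A'$.

The spaces $H_1(A;\QQ)$, $H_1(A';\QQ)$ and $H_1(A\cup -A';\QQ)$ are canonically
identified. The triple cup product of $A\cup -A'$ is thus an antisymmetric
trilinear form $\CI$ on $H^1(A;\QQ)$. In a basis $(z_\alpha)$ of $H_1(A;\QQ)$,
write $\CI=\sum\CI^{\alpha\beta\gamma}z_\alpha\otimes z_\beta\otimes z_\gamma$, and
set
\[
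T(A,A')=\frac16\sum_{\alpha,\beta,\gamma}\CI^{\alpha\beta\gamma}\,
\sY(z_\alpha,z_\beta,z_\gamma).
\]
The sign convention for $\CI$ does not matter below, where $\CI$ always occurs an
even number of times. Given disjoint LP-surgeries $(A_a,A'_a)_{a=1,\dots,d}$ in
$M$, we denote their forms by $\CI_a$ and their tripods by $T_a$. For
$J\subset\{1,\dots,d\}$, the manifold $M^J$ results from the surgeries indexed by
$J$.

The invariant $Z_n$ of $\QQ$-spheres takes its values in $\CA_n$, and $Z_0=1$. We
use it through the following theorem; see also \cite[Section 18.1]{book}.

\begin{theorem}[Splitting theorem {\cite[Theorem 2.4]{split}}]\label{thmsplit}
For $d$ disjoint LP-surgeries in a $\QQ$-sphere $M$, the sum
$\sum_J(-1)^{\sharp J}Z_n(M^J)$ vanishes if $d>2n$. If $d=2n$, it equals
\[
\sum_{\Gamma}\frac{1}{\sharp\Aut(\Gamma)}\sum_{\sigma}\ell(\Gamma,\sigma)[\Gamma].
\]
Here $\Gamma$ runs over the Jacobi diagrams of degree $n$, each with an arbitrary
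orientation, and $\sigma$ runs over the bijections from the vertices of $\Gamma$ to
$\{1,\dots,2n\}$. The number $\ell(\Gamma,\sigma)$ is obtained by placing
$\CI_{\sigma(v)}$ at every vertex $v$, in accordance with its cyclic order, and by
contracting along the edges with the linking number of $M$.
\end{theorem}

The first of the four formulae is its graphical version.

\begin{theorem}[{\cite[Theorem 3.1]{les}}]\label{thmlag}
For $2n$ disjoint LP-surgeries in a $\QQ$-sphere $M$,
\[
\sum_J(-1)^{\sharp J}Z_n(M^J)=\con{\prod_{a=1}^{2n}T_a}.
\]
\end{theorem}

\section{Surgeries on algebraically split links}
\label{secstate}

Set $N=\{1,\dots,r\}$. An oriented link $L=(K_i)_{i\in N}$ in a $\QQ$-sphere $M$ is
{\em algebraically split\/} if each $K_i$ bounds a surface $F_i$ that avoids the
other components. Such a family $(F_i)$ in general position will be called a {\em
Seifert system}; its surfaces need not be connected. For distinct $i,j,k$, the
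{\em triple linking number\/} $\mu_{ijk}=-\langle F_i,F_j,F_k\rangle$ is the
opposite of the algebraic triple intersection. It does not depend on the system.
We set $\mu_{ijk}=0$ when two indices agree.

Fix surgery coefficients $p_i/q_i$ with $p_i\neq0$. For $I\subset N$, perform the
$p_i/q_i$-surgery on $K_i$ for each $i\in I$. For each $j\notin I$, take the
connected sum with the lens space given by the $p_j/q_j$-surgery on the unknot.
Call the resulting $\QQ$-sphere $M_I$, and set
\[
\Phi(L)=\sum_{I\subset N}(-1)^{\sharp I}Z_n(M_I),\qquad
s_i=\frac{q_i}{p_i},\qquad s=\prod_{i\in N}s_i .
\]

\begin{theorem}[{\cite[Theorem 4.1]{les}}]\label{thmboun}
Assume that the $K_i$ bound disjoint Seifert surfaces $\Sigma^i$, with symplectic
bases $(x^i_u,y^i_u)_u$. Set
$I(\Sigma^i)=\sum_{u,v}\sH(y^i_u,x^i_u;x^{i+}_v,y^{i+}_v)$, where $+$ denotes the
positive push-off. Then $\Phi(L)=0$ if $r>n$, and
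\[
\Phi(L)=\frac{s}{(-2)^n}\con{\prod_{i=1}^nI(\Sigma^i)}\qquad\mbox{if } r=n.
\]
\end{theorem}

Let $D_{e,n}$ be the set of unoriented Jacobi diagrams of degree $n$ whose edges
are numbered from $1$ to $3n$. Orient $\Gamma\in D_{e,n}$ arbitrarily. A vertex
whose edges are $i,j,k$ in cyclic order gives a factor $\mu_{ijk}$, and
$\mu_\Gamma(L)$ is the product of these factors. Let $\theta(\Gamma)$ be the number
of components of $\Gamma$ with two vertices.

\begin{theorem}[{\cite[Theorem 4.3]{les}}]\label{thmas}
Let $L$ be algebraically split. Then $\Phi(L)=0$ if $r>3n$, and
\[
\Phi(L)=s\sum_{\Gamma\in D_{e,n}}\frac{\mu_\Gamma(L)}{2^{\theta(\Gamma)}}[\Gamma]
\qquad\mbox{if } r=3n.
\]
\end{theorem}

Now assume that all the $\mu_{ijk}$ vanish, and choose a Seifert system $F=(F_i)$.
Set
\[
\ell_{ij,kl}=\lk(F_i\cap F_j,\,F_k^+\cap F_l^+)
\]
if $i\neq j$ and $k\neq l$, and $\ell_{ij,kl}=0$ otherwise. Any four distinct close
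parallel copies of $F_i,F_j,F_k,F_l$ give the same number. Indeed, a jump can only
occur when two copies of one surface, say $F_i=F_k$, pass through each other, and
this jump is $\pm\mu_{ijl}=0$. In particular
$\ell_{ij,kl}=\ell_{kl,ij}=-\ell_{ji,kl}$.

Let $D_{2/3,n}$ be the set of unoriented Jacobi diagrams of degree $n$ in which
$2n$ edges are numbered from $1$ to $2n$, in such a way that every vertex meets
exactly one unnumbered edge. Let $\Aut_{2/3}(\Gamma)$ consist of the automorphisms
that preserve the numbering. Orient $\Gamma\in D_{2/3,n}$ arbitrarily. An
unnumbered edge with neighbourhood $\sH(i,j;k,l)$ gives a factor $\ell_{ij,kl}$, and
$\ell(F;\Gamma)$ is the product of these factors.

\begin{theorem}[{\cite[Theorem 4.4]{les}}]\label{thmmu}
Let $L$ be algebraically split, with all $\mu_{ijk}$ equal to zero. Then
$\Phi(L)=0$ if $r>2n$, and, for any Seifert system $F$,
\[
\Phi(L)=s\sum_{\Gamma\in D_{2/3,n}}
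\frac{\ell(F;\Gamma)}{\sharp\Aut_{2/3}(\Gamma)}[\Gamma]\qquad\mbox{if } r=2n.
\]
\end{theorem}

The three theorems are trivial when $r=0$, so we assume $r\geq1$.

\section{Proof of the Lagrangian-preserving surgery formula}
\label{secprooflag}

Theorem~\ref{thmlag} is a count of orbits, as in \cite[Section 8]{les}. Take $2n$
numbered tripods with numbered legs. Consider the bijections from the half-edges of
a diagram $\Gamma$ to these legs that send vertices to tripods. The group
$\Aut(\Gamma)$ acts freely on them, and the orbits are the pairings of the legs
that produce $\Gamma$. Each $\sigma$ as in Theorem~\ref{thmsplit} is induced by
$6^{2n}$ bijections. By AS and the antisymmetry of the $\CI_a$, the pairing defined
by any one of them contributes $6^{-2n}\ell(\Gamma,\sigma)[\Gamma]$ to the
contraction. The two right-hand sides are therefore equal.
\eop

\section{Lagrangian-preserving surgeries in a link exterior}
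\label{secmoves}

From now on, a {\em link\/} is an algebraically split link with $r$ ordered and
oriented components in some $\QQ$-sphere. Links are considered up to
orientation-preserving diffeomorphism of pairs. We write
$\lambda_i=\lk(\,\cdot\,,K_i)$. A link invariant may have the two following
properties.
\begin{itemize}
\item[(R)] It is unchanged when the orientation of a component is reversed.
\item[(S)] It vanishes when some component bounds a disk that avoids the others.
\end{itemize}
The invariant $\Phi$ satisfies (R). It also satisfies (S), because
$M_{I\cup\{i\}}=M_I$ when $K_i$ bounds such a disk.

A {\em move\/} on $L$ cuts out an ordinary handlebody $A\subset M\setminus L$, and
glues it back by a diffeomorphism of $\partial A$ that acts trivially on homology.
It is an LP-surgery $(A,A')$, and we denote it simply by $A$. Its {\em support\/} is
the set of $i\in N$ such that $\lambda_i$ is nonzero on $H_1(A)$, and its {\em
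weight\/} is the cardinality of the support. The support is not affected by moves
disjoint from $A$. Let $\bA=(A_1,\dots,A_d)$ be a family of disjoint moves, and let
$L^J$ be $L$ viewed in $M^J$.

\begin{lemma}\label{lemsurf}
There are a Seifert system $(F_i)$ of $L$, whose double curves avoid the $A_a$, and
closed curves $\delta^a_{ij}\subset A'_a$ in the classes
$-\CI_a(\lambda_i,\lambda_j,\cdot\,)$, with the following property. Every $L^J$ has
a Seifert system $(F^J_i)$ that agrees with $(F_i)$ outside the handlebodies, and
\[
F_i^J\cap F_j^J=(F_i\cap F_j)\cup\bigcup_{a\in J}\delta^a_{ij},\qquad
\mu_{ijk}(L^J)=\mu_{ijk}(L)+\sum_{a\in J}\CI_a(\lambda_i,\lambda_j,\lambda_k).
\]
\end{lemma}

\bp
Each $A_a$ is a regular neighbourhood of a graph. By general position, we may
assume that $\bigcup_iF_i$ meets it in disjoint disks. The curves $F_i\cap\partial
A_a$ are null-homologous in $A'_a$, so they bound a surface $S^a_i\subset A'_a$.
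Choose these surfaces in general position. Substitute them for the disks when $a\in
J$, and set $\delta^a_{ij}=S^a_i\cap S^a_j$. In $A_a\cup-A'_a$, the disks of $F_i$
and $S_i^a$ form a closed surface dual to $\lambda_i$. All the intersections of
these closed surfaces lie in $-A'_a$. This gives the class of $\delta^a_{ij}$, and
the equality
$\langle S^a_i,S^a_j,S^a_k\rangle=-\CI_a(\lambda_i,\lambda_j,\lambda_k)$ in $A'_a$.
\eop

Thus $L^J$ is algebraically split and has the same longitudes as $L$, so moves
commute with our Dehn surgeries. Moves of weight at most $2$ preserve the
$\mu_{ijk}$. For a link invariant $f$, define the {\em bracket\/} of length $d$
\[
f[L;\bA]=\sum_{J\subset\{1,\dots,d\}}(-1)^{\sharp J}f(L^J).
\]
Expanding one move writes it as a difference of two brackets of length $d-1$.

To compute the brackets of $\Phi$, we allow legs to be {\em labelled\/} by elements
of $N$. If every $i\in N$ labels exactly two legs of a graph $G$, let $\gl(G)$ be
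obtained by joining the legs with equal labels. Otherwise, set $\gl(G)=0$. For a
move with tripod $T$ and for $w\in\{1,2,3\}$, choose $w$ legs of $T$, and replace
the decoration $z$ of each chosen leg by the combination of labels
$\sum_i\lambda_i(z)\,i$. Let $T^{(w)}$ be the sum of the results over all choices of
$w$ legs. In particular,
\begin{equation}\label{eqTw}
T^{(3)}=\frac16\sum_{i,j,k}\CI(\lambda_i,\lambda_j,\lambda_k)\,\sY(i,j,k),\qquad
T^{(2)}=\frac12\sum_{i,j}\sY\big(i,j,\CI(\lambda_i,\lambda_j,\cdot\,)\big).
\end{equation}

\begin{lemma}\label{lemPhi}
The brackets of $\Phi$ of length greater than $2n$ vanish. If $r=wn$, and if $\bA$
consists of $2n$ moves of weight at most $w$, then
\[
\Phi[L;\bA]=s\,\gl\con{\prod_{a=1}^{2n}T_a^{(w)}}.
\]
\end{lemma}

\bp
Exchange the sums over $I$ and $J$, and apply Theorems~\ref{thmsplit}
and~\ref{thmlag} in each $M_I$. This proves the first assertion. For the second
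one, it remains to take the alternating sum over $I$ of the contractions of
$\prod_aT_a$ with the linking numbers $\lk_I$ of the $M_I$. For curves $x$ and $y$
in the exterior of $L$,
\[
\lk_I(x,y)=\lk(x,y)-\sum_{i\in I}s_i\lambda_i(x)\lambda_i(y).
\]
Indeed, let $m_i$ and $l_i$ be the meridian and the longitude of $K_i$. The cycle
$m_i+s_il_i$ bounds rationally in the $i$-th new solid torus. The cycle
$x-\sum_{i\in I}\lambda_i(x)(m_i+s_il_i)$ bounds rationally in the exterior of
$(K_i)_{i\in I}$, so it links $y$ equally in $M$ and in $M_I$.

Expand the contraction accordingly. Each edge is either unmarked and carries $\lk$,
or is marked by some $i\in I$ and carries $-s_i\lambda_i\otimes\lambda_i$. The
alternating sum over $I$ keeps the terms in which all the $r$ marks occur, and
multiplies them by $(-1)^r$. In such a term, at least $2r=2nw$ legs are marked. On
the other hand, the $\lambda_i$ span a subspace of $H^1(A_a;\QQ)$ of dimension at
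most $w$, and $\CI_a$ is antisymmetric. A term with more than $w$ marked legs on one
tripod therefore vanishes. Hence every tripod has exactly $w$ marked legs, and every
mark occurs on exactly one edge. These are the terms of the stated formula, and
their common factor is $(-1)^r\prod_i(-s_i)=s$.
\eop

\section{Proof of the formula for boundary links}
\label{secproofboun}

\subsection{Pushing a meridian along a Seifert surface}
\label{subpush}

Let $K$ be a component of $L$. Let $\Sigma$ be a connected Seifert surface of $K$
that avoids the other components, with a thin collar $\Sigma\times[-1,1]$. Let
$c\subset\Sigma$ be a curve parallel and close to $K$, and let $z\in c$. Let $U$ be
a small meridian of $K$ that crosses the collar along $\{z\}\times[-1,1]$.

For a loop $\gamma\colon[-1,1]\to\Sigma$ based at $z$, let $U_\gamma$ be the knot
obtained from $U$ by replacing this segment with the graph $\{(\gamma(t),t)\}$ of
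$\gamma$. A homotopy of $\gamma$ gives an isotopy of $U_\gamma$. The knot
$U_{c^{\pm1}}$ lies on the boundary of a tubular neighbourhood of $K$, and runs once
along it. Thus, up to isotopies in a small neighbourhood of $\Sigma$,
\begin{equation}\label{eqpush}
U_1=U,\qquad U_c=K,\qquad U_{c^{-1}}=-K.
\end{equation}
Let $m\subset\Sigma$ be a small circle around $z$, oriented so that $\lk(m,U)=1$.

\begin{lemma}\label{lempush}
Let $S$ be a connected subsurface of the interior of $\Sigma$, whose boundary is one
loop $\gamma$ through $z$. Let $(x_u,y_u)_u$ be a geometric symplectic basis of $S$.
In every slab $\Sigma\times[t,t']$, there are moves $B(\gamma)$ and
$B(\gamma^{-1})$, disjoint from $U$, with the following properties.
\begin{enumerate}
\item The result of $B(\gamma^{\pm1})$ is identified with $M$ by a diffeomorphism
that is the identity outside the slab, and that turns $\{z\}\times[t,t']$ into the
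graph of $\gamma^{\pm1}$.
\item The first homology group of the handlebody has basis $(x_u,y_u)_u,m$, and the
tripod of $B(\gamma^{\pm1})$ is $\pm\varepsilon\sum_u\sY(x_u,y_u,m)$, for a sign
$\varepsilon$ that does not depend on the slab.
\end{enumerate}
\end{lemma}

\bp
Let $P$ be a regular neighbourhood of $S$ in $\Sigma$, minus a small open disk
around $z$ inside $m$. Let $\gamma',\gamma''\subset P$ be parallel copies of
$\gamma$ on either side of $m$, with $\gamma'\subset S$. Consider the product of
Dehn twists $h=D_{\gamma'}D_{\gamma''}^{-1}D_m$. Reglue the handlebody
$P\times[t,t']$ by $h^{\pm1}$ on its top face and by the identity elsewhere. Since
$\gamma'$ bounds in $P$ and $\gamma''$ is homologous to $\pm m$, these two regluings
are moves.

As a diffeomorphism of $(\Sigma,z)$, the map $h$ is the point-pushing map along
$\gamma$ or $\gamma^{-1}$ \cite[Section 4.2]{fm}. In other words, it is the end of
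an isotopy of $\Sigma$, fixed on the boundary, that drags $z$ once around $\gamma$.
Running this isotopy through the slab gives the first assertion, once the two moves
are suitably named.

The second assertion is Johnson's computation for bounding pair maps \cite{john},
which we recall. The closed manifold associated with the move is the open book with
page $P$ and monodromy $h$ or $h^{-1}$. The curves $x_u$ and $y_u$ are fixed by $h$,
and they sweep out tori. Let $\beta\subset P$ be an arc that joins the two boundary
components and avoids $\gamma'$. It sweeps out a surface, which is closed up by two
meridian disks of the binding and by a $2$-chain in one page. The boundary of this
chain is $\beta-h^{\pm1}(\beta)$, so the chain has constant multiplicity $1$ or $-1$
on the subsurface bounded by $\gamma'$. This sign changes with the exponent of $h$.
Up to signs, the tori and the last surface are dual to the basis $(y_u,x_u)_u,m$. The
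tori of $x_u$ and $y_u$ meet along one circle, which crosses each page once, and all
other pairs of tori are disjoint. This gives the tripod.
\eop

Moves of this kind in successive slabs turn $U$ into $U_\gamma$, where $\gamma$ is
the product of the corresponding loops.

\subsection{Proof of Theorem~\ref{thmboun}}

The tensor $\sum_ux^i_u\wedge y^i_u$ does not depend on the symplectic basis, so we
may use geometric bases. Apply the above construction to each $\Sigma^i$, where $S$
is the subsurface bounded by the curve $c^i$ parallel to $K_i$. Let $L_0$ be the
trivial link formed by the $r$ meridians. Let $\mathbf{B}$ be the family of the $2r$
moves $B(c^i)$ and $B((c^i)^{-1})$, the latter lying above the former.

If both or neither of the two moves of some index $i$ are performed, then the
corresponding term of $\Phi[L_0;\mathbf{B}]$ vanishes, by (\ref{eqpush}) and (S).
Each of the $2^r$ other terms equals $(-1)^r\Phi(L)$, by (\ref{eqpush}) and (R).
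Therefore
\[
\Phi[L_0;\mathbf{B}]=(-2)^r\,\Phi(L).
\]
By Lemma~\ref{lemPhi}, this vanishes if $r>n$. Assume $r=n$. The curves $x^i_u$ and
$y^i_u$ do not link $L_0$. Hence the two moves of index $i$ have support $\{i\}$, and
their $T^{(1)}$ are $\varepsilon\sum_u\sY(x^i_u,y^i_u,i)$ and
$-\varepsilon\sum_v\sY(x^{i+}_v,y^{i+}_v,i)$. Joining the two legs labelled by $i$
yields $I(\Sigma^i)$. Lemma~\ref{lemPhi} with $w=1$ now gives the formula.
\eop

\section{A vanishing criterion}
\label{secvan}

Let $\CC_3$ be the class of all links, in the sense of Section~\ref{secmoves}. Let
$\CC_2$ be the class of links whose $\mu_{ijk}$ all vanish. For $w\in\{2,3\}$, the
class $\CC_w$ is stable under moves of weight at most $w$.

\begin{proposition}\label{propvan}
Let $w\in\{2,3\}$. Let $f$ be an invariant of the links of $\CC_w$, valued in a real
vector space, that satisfies {\rm(R)} and {\rm(S)}. Let $d_0$ be a positive integer
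such that $(d_0-1)w<2r$. If $f[L;\bA]=0$ for every $L\in\CC_w$ and every family
$\bA$ of $d_0$ disjoint moves of weight at most $w$, then $f=0$.
\end{proposition}

The proof requires Seifert surfaces whose handles link few components.

\begin{lemma}\label{lemtube}
Let $L\in\CC_w$, and let $\bA$ be a family of disjoint moves whose supports do not
contain $i$. Then $K_i$ bounds a connected surface $\Sigma$ that avoids the other
components and the handlebodies of $\bA$, and that has a geometric symplectic basis
$(x_u,y_u)_u$ with the following property. For each $u$, at most $w-1$ components
$K_j$, $j\neq i$, link $x_u$ or $y_u$.
\end{lemma}

\bp
Let $C$ be the union of the handlebodies and of the other components. In
$H_2(M,M\setminus C;\ZZ)\cong\operatorname{Hom}(H_1(C),\ZZ)$, the class of a Seifert
surface of $K_i$ is the restriction of $\lambda_i$, which is zero. Thus $K_i$ is
null-homologous in $M\setminus C$, and it bounds a connected surface $\Sigma$ there.
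Set $\lambda=(\lambda_j)_{j\neq i}\colon H_1(\Sigma)\to\ZZ^{r-1}$, and choose a
symplectic basis $(x_u,y_u)_u$ of $H_1(\Sigma)$.

When $w=2$, we choose it so that $\lambda(x_u)=0$ for all $u$. This is possible for
the following reason. Let $(F_j)$ be a Seifert system with $F_i=\Sigma$. Up to sign,
$\lambda_j$ is the intersection number in $\Sigma$ with the closed curve $\Sigma\cap
F_j$. The mutual intersection numbers of these curves are $\pm\mu_{ijk}=0$. Their
classes therefore lie in a Lagrangian direct summand of $H_1(\Sigma)$, and we take
the $x_u$ to be a basis of this summand.

Now add a tube to $\Sigma$ along an arc of the connected manifold
$M\setminus(C\cup\Sigma)$, with both ends on the same side of a small disk of
$\Sigma$. This adds a pair $(e,e')$ to the symplectic basis, where $e$ is the meridian
of the tube. We have $\lambda(e)=0$. The value $\lambda(e')$ can be prescribed at
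will, by winding the arc around the $K_j$. For any pair $(x,y)$ of the old basis, the
substitution
\[
(x,y),\ (e,e')\quad\longmapsto\quad(x,\,y-e'),\ (x+e,\,e')
\]
produces another symplectic basis. Hence a pair on which $\lambda$ takes the values
$(v,v'+v'')$ can be traded for two pairs with values $(v,v')$ and $(v,v'')$. The same
holds in the first variable, as we see by using $(y,-x)$.

Split all the values into their coordinates in this way. Then every basis element
links at most one $K_j$, and the $x_u$ still link none if $w=2$. Finally, every
symplectic basis of $H_1(\Sigma)$ is represented by a geometric one, because the
mapping class group surjects onto the symplectic group \cite[Chapter 6]{fm}.
\eop

\noindent{\sc Proof of Proposition~\ref{propvan}:}
All the links of this proof belong to $\CC_w$, and all the moves have weight at most
$w$. By hypothesis, the brackets of $f$ of length at least $d_0$ vanish. Let $0\leq
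d<d_0$, and assume that the brackets of length greater than $d$ vanish. We show that
the brackets of length $d$ vanish too. The case $d=0$ is the proposition.

Consider a bracket of length $d$. The weights of its moves add up to at most
$dw<2r$, so some $i\in N$ belongs to at most one support. If there is such a support,
expand the corresponding move. It is thus enough to prove that $f[L;\bA]=0$ when
$\bA$ consists of at least $d-1$ moves, none of which has $i$ in its support.

Take $\Sigma$ and $(x_u,y_u)_{u=1,\dots,g}$ from Lemma~\ref{lemtube}, and use the
notation of Subsection~\ref{subpush} with $K=K_i$. Since the basis is geometric,
there are genus one subsurfaces $S_u\supset x_u\cup y_u$ whose boundary loops $c_u$
pass through $z$ and satisfy $c_1\cdots c_g=c$ in $\pi_1(\Sigma,z)$. Let
$L_0\in\CC_w$ be obtained from $L$ by replacing $K_i$ with $U$. In $2g$ successive
slabs of the collar, place the moves
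\[
B(c_1),\ \dots,\ B(c_g),\ B(c_g^{-1}),\ \dots,\ B(c_1^{-1})
\]
on $L_0$. They are disjoint from $\bA$. The support of $B(c_u^{\pm1})$ consists of
$i$ and of the $j\neq i$ such that $K_j$ links $x_u$ or $y_u$, so its weight is at
most $w$.

For a set $J$ of these $2g$ moves, put $f_J=f[L_0^J;\bA]$. A second difference
$f_J-f_{J\cup\{B\}}-f_{J\cup\{B'\}}+f_{J\cup\{B,B'\}}$, with distinct $B,B'\notin J$,
is a bracket of length at least $d+1$. It therefore vanishes, and $f_J$ is an affine
function of the indicator function of $J$. If $J_1$ is the set of the first $g$
moves, and $J_2$ is the set of the last $g$ moves, we get
\[
f_{J_1}+f_{J_2}=f_{\emptyset}+f_{J_1\cup J_2}.
\]
Now use (\ref{eqpush}), whose isotopies take place away from $\bA$ and from the other
components. The left-hand side is $2f[L;\bA]$ by (R), and the right-hand side is zero
by (S).
\eop

\section{Proof of the formulae for algebraically split links}
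\label{secproofas}

Let $w=3$ for Theorem~\ref{thmas}, and $w=2$ for Theorem~\ref{thmmu}. If $r>wn$, then
Proposition~\ref{propvan} applies to $f=\Phi$ with $d_0=2n+1$, by
Lemma~\ref{lemPhi}. This proves the two vanishing assertions. From now on, $r=wn$.

\subsection{The right-hand sides as link invariants}

For a link of $\CC_3$, and for a link of $\CC_2$ with a Seifert system, respectively,
set
\[
\begin{array}{ll}
\displaystyle\tau_3=\frac16\sum_{i,j,k}\mu_{ijk}\,\sY(i,j,k),\qquad&
\displaystyle\Psi_3=\frac{1}{(2n)!}\gl\big(\tau_3^{2n}\big),\\[16pt]
\displaystyle\tau_2=\frac18\sum_{i,j,k,l}\ell_{ij,kl}\,\sH(i,j;k,l),\qquad&
\displaystyle\Psi_2=\frac{1}{n!}\gl\big(\tau_2^{n}\big).
\end{array}
\]
Then $s\Psi_w$ is the right-hand side of the formula to be proved. Indeed, cut a
diagram $\Gamma$ of $D_{e,n}$ or of $D_{2/3,n}$ along its numbered edges. There are
$(2n)!\,6^{2n}$ ways of identifying the result with $2n$ numbered copies of $\sY$ in
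the first case, and $n!\,8^n$ ways of identifying it with $n$ numbered copies of
$\sH$ in the second one. The automorphisms that preserve the numbering act freely on
these identifications, and the orbits are the terms of the expansion of $\Psi_w$ that
produce $\Gamma$. In the first case, such an automorphism can only exchange the
vertices of two-vertex components, so there are $2^{\theta(\Gamma)}$ of them.

\begin{lemma}\label{leminv}
For $L\in\CC_2$, the element $\tau_2$ does not depend on the Seifert system.
\end{lemma}

\bp
Let $X$ be the exterior of $L$, and let $\partial_jX$ be the boundary torus around
$K_j$. Consider the families $(\eta_i)$ of closed $1$-forms on $X$ such that $\eta_i$
represents $\lambda_i$ and vanishes near $\partial_jX$ for all $j\neq i$. The form
$\eta_i\wedge\eta_j$ vanishes near $\partial X$. Its extension by zero to $M$ is
closed, hence equal to some $d\alpha_{ij}$. Set
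\[
\ell_{ij,kl}(\eta)=\int_M\alpha_{ij}\wedge\eta_k\wedge\eta_l .
\]
By the Stokes theorem, this number does not depend on $\alpha_{ij}$, and it is
symmetric in the two pairs of indices. If the $\eta_i$ are Thom forms of the surfaces
of a Seifert system, supported in thin collars, then it is the average linking number
of the double curves of their parallel copies, namely $\ell_{ij,kl}$. Similarly,
$\int_X\eta_j\wedge\eta_k\wedge\eta_l$ is the same for all families, and so it equals
$-\mu_{jkl}=0$.

Any two families are joined by a path $\eta_i(t)=\eta_i(0)+t\,d\phi_i$, where the
function $\phi_i$ is equal to a constant $\kappa_{ij}$ near $\partial_jX$ for $j\neq
i$. Along this path, for $i\neq j$,
\[
\frac{\partial}{\partial t}(\eta_i\wedge\eta_j)
=d\big((\phi_i-\kappa_{ij})\eta_j-(\phi_j-\kappa_{ji})\eta_i\big),
\]
and the $1$-form in parentheses vanishes near $\partial X$. We may take its extension
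by zero as the derivative of $\alpha_{ij}$. The constants do not contribute to the
integrals, since the triple products vanish. By the symmetries of $\sH$, we obtain
\[
\frac{\partial}{\partial t}\sum_{i,j,k,l}\ell_{ij,kl}(\eta)\,\sH(i,j;k,l)
=4\sum_{i,j,k,l}\Big(\int_X\phi_i\,\eta_j\wedge\eta_k\wedge\eta_l\Big)\sH(i,j;k,l).
\]
The integral is invariant under cyclic permutations of $(j,k,l)$, so the sum vanishes
by (\ref{eqihx}).
\eop

Thus $\Psi_w$ is an invariant of the links of $\CC_w$. Reversing $K_i$ changes a term
by one sign for each leg labelled by $i$, and $\gl$ only keeps the terms with two such
legs. This proves (R). If $K_i$ bounds a disk that avoids the other components, take
this disk as $F_i$, and take the other surfaces disjoint from it. Then the label $i$
does not occur in $\tau_w$. This proves (S).

\subsection{Proof of Theorems~\ref{thmas} and~\ref{thmmu}}

Let $L\in\CC_w$, and let $\bA$ consist of $2n$ disjoint moves of weight at most $w$. We
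claim that
\begin{equation}\label{eqPsi}
\Psi_w[L;\bA]=\gl\con{\prod_{a=1}^{2n}T_a^{(w)}}.
\end{equation}
Put $t_a=1$ if $a\in J$, and $t_a=0$ otherwise. When $\Psi_w(L^J)$ is a polynomial of
degree at most $2n$ in the $t_a$, the bracket $\Psi_w[L;\bA]$ is its coefficient of
$t_1\cdots t_{2n}$.

\smallskip
\noindent$\bullet$ Let $w=3$. By Lemma~\ref{lemsurf} and (\ref{eqTw}), we have
$\tau_3(L^J)=\tau_3(L)+\sum_at_aT_a^{(3)}$. The coefficient of $t_1\cdots t_{2n}$ in
$\tau_3^{2n}/(2n)!$ is $\prod_aT_a^{(3)}$. This is (\ref{eqPsi}), as no leg is left to
contract.

\smallskip
\noindent$\bullet$ Let $w=2$. Compute $\tau_2(L^J)$ with the Seifert systems of
Lemma~\ref{lemsurf}, whose double curves are $(F_i\cap F_j)+\sum_at_a\delta^a_{ij}$.
The linking number of two pieces of these curves is not affected by the moves that
contain neither piece. For pieces in $A'_a$ and $A'_b$ with $a\neq b$, it is the
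linking number in $M$ of their classes in $H_1(A_a)$ and $H_1(A_b)$, since both pieces
are homologous to curves on the boundaries of the handlebodies. Hence $\tau_2(L^J)$ is
a polynomial of degree at most $2$ in the $t_a$. For $a\neq b$, its coefficient of
$t_at_b$ is
\[
\frac14\sum_{i,j,k,l}\lk(\delta^a_{ij},\delta^b_{kl})\,\sH(i,j;k,l)
=\con{T_a^{(2)}T_b^{(2)}},
\]
by (\ref{eqTw}). The coefficient of $t_1\cdots t_{2n}$ in $\tau_2^n/n!$ is the sum,
over the partitions of $\{1,\dots,2n\}$ into pairs, of the products of these elements.
It is the contraction of $\prod_aT_a^{(2)}$, and (\ref{eqPsi}) follows.

\smallskip
By (\ref{eqPsi}) and Lemma~\ref{lemPhi}, the invariant $f=\Phi-s\Psi_w$ vanishes on all
the brackets of $2n$ moves of weight at most $w$. It satisfies (R) and (S), and
$(2n-1)w<2nw=2r$. Proposition~\ref{propvan} with $d_0=2n$ shows that $\Phi=s\Psi_w$.
\eop

\section{A remark and a question}

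The proofs apply to any invariant that satisfies Theorem~\ref{thmsplit}. By a theorem
of G.~Massuyeau \cite{mas}, this includes the LMO invariant of $\QQ$-spheres.

Lescop asked in \cite{les} whether Theorems~\ref{thmas} and~\ref{thmmu} extend to links
whose components have zero mutual linking numbers without being null-homologous. We do
not settle this. Lemma~\ref{lemtube} and the relations (\ref{eqpush}) rely on an
ordinary Seifert surface. Can a rational Seifert surface play the same role?

\end{document}
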